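\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sd}{\mathbb S_d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Controlled diffusion games with hidden actions,\\ and systems of second order backward SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We study stochastic differential games in which finitely many players control both the drift and the diffusion, and observe a public signal instead of each other's actions. The associated Nash system is fully nonlinear and in general ill posed. We prove that for every $\eps>0$ there is an $\eps$-Nash equilibrium in feedback strategies, which remains one, in the mean, after arbitrary deviations of all players. The data may depend on the path, and no convexity, monotonicity, smallness or Isaacs condition is imposed. The structural assumption is that the volatility of the signal depends on the actions only. The proof constructs a global weak solution of the Nash system, and converts it into approximate solutions of a system of second order backward SDEs.

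\section{Introduction}

This paper is about the existence of equilibria in $N$-player stochastic differential games with controlled diffusion. In the basic example, player $i$ chooses the component $\alpha^i$ of the action profile $\alpha=(\alpha^1,\dots,\alpha^N)$ so as to maximize
\begin{equation}\label{IntroJ}
\E\Big[\xi^i(X)+\int_0^Tf^i_t(X,\alpha_t)\,dt\Big],
\end{equation}
where the state follows the non-degenerate, path dependent equation
\begin{equation}\label{IntroX}
dX_t=\mu_t(X,\alpha_t)\,dt+\sigma_t(X)\gamma(\alpha_t)\,dW_t .
\end{equation}
The players observe $X$ and nothing else. A change of drift is therefore hidden by the noise. A change of volatility is seen at once, but in general nobody can tell who caused it.

Barrasso \& Touzi \cite{BT} treat the mean field version of this problem. They obtain a weak relaxed equilibrium by compactness and, in the absence of common noise, relate it to a scalar second order backward SDE (2BSDE). The mean field setting has the advantage that nobody reacts to a deviation. For fixed $N$, an equilibrium must prescribe reactions under a family of mutually singular laws, and the scalar equation becomes a system. In the simplest Markovian case this is the Nash system
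\begin{equation}\label{IntroNash}
\partial_tu+h\big(Du,D^2u,\hat q(Du,D^2u)\big)=0,\qquad u(T,\cdot)=g .
\end{equation}
Here $u$ is $\R^N$-valued, $h^i(z,\Gamma,\alpha)=f^i(\alpha)+z^i\cdot b(\alpha)+\frac12\Gamma^i:a(\alpha)$, the functions $b$ and $a$ are the drift and the covariance, and $\hat q(z,\Gamma)$ is an equilibrium of the static game $h(z,\Gamma,\cdot)$.

Non-degeneracy of the noise does not make \eqref{IntroNash} parabolic. Take two players, a scalar state, $|\alpha^i|\le\frac12$, and
$$
b=0,\qquad a=2+\alpha^1+\alpha^2,\qquad f^1=4\alpha^2-\tfrac12(\alpha^1)^2,\qquad f^2=4\alpha^1-\tfrac12(\alpha^2)^2 .
$$
For small $\Gamma$ the only static equilibrium is $\alpha^i=\Gamma^i/2$. In the linearization of \eqref{IntroNash} at $0$, the difference $w=u^1-u^2$ solves $\partial_tw-\partial_{xx}w=0$ with a \emph{terminal} condition.

The main result, Theorem \ref{Main}, states that the game \eqref{IntroJ}--\eqref{IntroX} has nevertheless an $\eps$-Nash equilibrium for every $\eps>0$, every $N$ and every $T$. The equilibrium is perfect in the following sense: whatever all the players do up to a stopping time, the expected gain from deviating afterwards is at most $\eps$. As in \cite{BT} the actions are relaxed, and they can be taken pure when the static games have pure equilibria. The theorem is stated for a general public signal. It covers controlled common noise and, with public randomization, degenerate dynamics.

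Two results on games with constant coefficients lead to it. Theorem \ref{Exist} shows that \eqref{IntroNash} has a global solution in a weak sense, in which the Hessian entering the static game may be replaced by another one, chosen separately for each direction of $\R^N$. Theorem \ref{Track} shows that every weak solution yields approximate solutions of the system of 2BSDEs
\begin{equation}\label{Intro2BSDE}
Y_t=\xi+\int_t^Th\big(Z_s,\Gamma_s,\hat q(Z_s,\Gamma_s)\big)ds-\int_t^TZ_s\,dS_s-\frac12\int_t^T\Gamma_s:d\langle S\rangle_s ,
\end{equation}
where $S$ is the observed signal, uniformly over all laws that the players can generate. The point is that $\langle S\rangle$ is observed, so $\Gamma$ need not be the Hessian of anything. This freedom is enough to overcome the ill-posedness.

Two questions are left open. We do not obtain $\eps=0$. Also, when only the state is observed, we need the diffusion coefficient to factorize as in \eqref{IntroX}, so that what can be inferred about the actions does not vary with the state.

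\vspace{4mm}
\noindent{\bf Literature review.}
When the diffusion is uncontrolled and non-degenerate, the Nash system is semilinear. Equilibria were then constructed by Friedman \cite{Fr}, Borkar \& Ghosh \cite{BG}, Hamad\`ene, Lepeltier \& Peng \cite{HLP} and Bensoussan \& Frehse \cite{BF}. Sets of equilibrium payoffs are studied in that setting by Sannikov \cite{Sa} and by Feinstein, Rudloff \& Zhang \cite{FRZ}. For deterministic games, see Bressan \& Shen \cite{BS} on ill-posedness, and Averboukh \cite{Av} on approximate equilibria with public randomization.

With controlled diffusion, the closest result is due to Buckdahn, Cardaliaguet \& Rainer \cite{BCR}. They obtain $\eps$-Nash equilibria for two players under Isaacs' condition. Their players observe each other's controls, and the equilibria rest on threats which need not be credible. Zero-sum games with feedback strategies are treated by Pham \& Zhang \cite{PZ} and Possama\"{\i}, Touzi \& Zhang \cite{PTZ}. Jackson \& Tangpi \cite{JT} and Bayraktar \& Horikawa \cite{BH} study large games with volatility control through the maximum principle, under structural conditions on the data. Mean field equilibria \cite{La,CDL,BT} are commonly used to build approximate equilibria, see Djete \& Touzi \cite{DT}, but the error is then small only for large $N$. We know of no earlier general existence theorem, even for $\eps$-equilibria, for a fixed number of players with controlled diffusion and hidden actions.

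Several ideas below are borrowed. Promised payoffs as a state variable come from Abreu, Pearce \& Stacchetti \cite{APS}. The choice of incentives direction by direction comes from Fudenberg, Levine \& Maskin \cite{FLM}, and we use it through the approachability argument of Blackwell \cite{Bl}. For a single agent, the forward reading of \eqref{Intro2BSDE} with free $(Z,\Gamma)$ is due to Cvitani\'c, Possama\"{\i} \& Touzi \cite{CPT}. An auxiliary control problem whose zero set consists of equilibrium payoffs appears in \cite{FRZ}. On the analytic side we use the method of Barles \& Souganidis \cite{BaS}, and the passage from almost everywhere inequalities to viscosity inequalities of Caffarelli, Crandall, Kocan \& \'Swi\k{e}ch \cite{CCKS}.

\vspace{3mm}
Section \ref{S2} describes the game. Section \ref{S3} states the main theorem and constructs weak solutions of the Nash system. Section \ref{S4} deals with the system of 2BSDEs, and Section \ref{S5} proves the main theorem. The Appendix states the estimates for parabolic inequalities that we use.

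\section{Formulation of the game}\label{S2}

\subsection{Notations}

We fix $T>0$, integers $N,d,d_0,d_1\ge1$ and compact metric spaces $A^1,\dots,A^N$, with product $A$. Let $\mathbf Q$ be the set of profiles $q=(q^1,\dots,q^N)$, where $q^i$ is a probability measure on $A^i$. We identify $q$ with the product measure, and write $\varphi(q):=\int_A\varphi\,dq$. The profile $(\alpha^i,q^{-i})$ is obtained by replacing $q^i$ with the Dirac mass at $\alpha^i$. A profile of Dirac masses is called pure.

The space $\Sd$ of symmetric $d\times d$ matrices carries the scalar product ``$:$''. For $\Gamma\in\Sd^N$ and $c\in\Sd$, the vector $\Gamma:c\in\R^N$ has coordinates $\Gamma^i:c$. The open ball of center $x$ and radius $r$ is $B_r(x)$, and $|E|$ is the Lebesgue measure of a set $E$.

Let $\mathcal X:=C([0,T],\R^{d_1})$, let $\mathcal S$ be the space of continuous paths $[0,T]\to\R^d$ starting at $0$, and let $\mathcal Q^i$ be the space of measures $q^i_t(d\alpha^i)dt$ on $[0,T]\times A^i$, each $q^i_t$ being a probability measure. On $\Omega:=\mathcal S\times\mathcal Q^1\times\dots\times\mathcal Q^N$ we have the canonical process $(S,Q)$ and its filtration $\mathbb F=(\cF_t)$. We use a predictable version of $Q_t\in\mathbf Q$.

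\subsection{Signal and controlled state process}

The public signal $S$ and the state $X$ are formally given by
\begin{equation}\label{Model}
dS_t=\beta(\alpha_t)\,dt+\gamma(\alpha_t)\big(\lambda_t(X,\alpha_t)\,dt+dW_t\big),\qquad dX_t=\sigma_t(X)\,dS_t,\quad X_0=x_0 .
\end{equation}
Here $\beta:A\to\R^d$ and $\gamma:A\to\R^{d\times d_0}$. The maps
$$
(\lambda,f):[0,T]\times\mathcal X\times A\to\R^{d_0}\times\R^N,\qquad \sigma:[0,T]\times\mathcal X\to\R^{d_1\times d}
$$
depend at time $t$ only on the path up to $t$, and $\xi:\mathcal X\to\R^N$. Their regularity is specified in Assumption \ref{Ass}, which is in force throughout. We set
$$
a:=\gamma\gamma^\intercal,\qquad b_t(x,\alpha):=\beta(\alpha)+\gamma(\alpha)\lambda_t(x,\alpha).
$$

\begin{definition}
A {\bf play} is a probability measure $\PP$ on $\Omega$ under which $S$ is a semimartingale and, $X$ being the solution of $X=x_0+\int_0^\cdot\sigma_t(X)dS_t$,
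$$
M:=S-\int_0^\cdot b_t(X,Q_t)\,dt\quad\text{is an $\mathbb F$-martingale with}\quad\langle M\rangle=\int_0^\cdot a(Q_t)\,dt .
$$
\end{definition}

\begin{remark}\label{Girsanov}
Let $\PP$ be a play, let $\hat\lambda_t(\alpha)$ be bounded, progressively measurable and continuous in $\alpha$, and put $\Delta_t:=\max_\alpha|\hat\lambda_t(\alpha)-\lambda_t(X,\alpha)|$. The vector $e_t:=\int\gamma(\hat\lambda_t-\lambda_t)\,dQ_t$ satisfies $|y\cdot e_t|^2\le\Delta_t^2\;y\cdot a(Q_t)y$ for all $y$. Hence $e_t=a(Q_t)\phi_t$ with $\phi_t\cdot a(Q_t)\phi_t\le\Delta_t^2$. Under $\hat\PP:=\mathcal E(\int\phi\cdot dM)_T\,\PP$, the drift of $S$ is $(\beta+\gamma\hat\lambda_t)(Q_t)$ and its bracket is unchanged. By Pinsker's inequality,
\begin{equation}\label{Pinsker}
\|\hat\PP-\PP\|_{TV}^2\le\E^\PP\int_0^T\Delta_t^2\,dt .
\end{equation}
\end{remark}

\subsection{The game}

The vector of payoffs of a play is
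$$
J(\PP):=\E^\PP\Big[\xi(X)+\int_0^Tf_t(X,Q_t)\,dt\Big].
$$
A {\bf strategy} of player $i$ is a process $\pi^i$, with values in the probability measures on $A^i$, such that for some finite time grid, $\pi^i_t$ is equal on each interval $(t_k,t_{k+1}]$ to a Borel function of $S_{\cdot\wedge t_k}$. We say that player $i$ follows $\pi^i$ after a stopping time $\tau$ under $\PP$ if $Q^i_t=\pi^i_t$, $dt\otimes d\PP$-a.e. on $\{t>\tau\}$.

Given one strategy per player, there is exactly one play in which everybody follows his strategy from time $0$. Indeed, for $\lambda=0$ the signal is conditionally Gaussian on each step, and the change of measure of Remark \ref{Girsanov} gives the general case. In the same way, any play can be continued according to these strategies after a stopping time.

\begin{definition}\label{Perfect}
A profile of strategies $\pi$ is an {\bf $\eps$-perfect equilibrium} if
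$$
J^i(\PP')\le J^i(\PP)+\eps
$$
for every player $i$, every $\mathbb F$-stopping time $\tau\le T$ and all plays $\PP,\PP'$ such that
\begin{enumerate}
\item $\PP=\PP'$ on $\cF_\tau$;
\item after $\tau$, all players follow $\pi$ under $\PP$, and all players except possibly $i$ follow $\pi$ under $\PP'$.
\end{enumerate}
\end{definition}

For $\tau=0$ this is the $\eps$-Nash property, and the deviating player may use any weak control, not only a strategy. Before $\tau$, the behavior of all players is arbitrary. By pasting $\PP'$ and $\PP$ along an event of $\cF_\tau$, one sees that the positive part of the conditional gain at time $\tau$ has expectation at most $\eps$.

\section{Perfect equilibria and the Nash system}\label{S3}

\subsection{Assumptions and main results}

\begin{assumption}\label{Ass}
The maps $\beta,\gamma,\lambda,\sigma,f,\xi$ are bounded and continuous, and $\sigma$ is Lipschitz in $x\in\mathcal X$, uniformly in $t$.
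\end{assumption}

In the {\bf game with public randomization}, the players also observe a $d$-dimensional Brownian motion $B$ which has no effect on the state or the payoffs. This is the game with signal $(S,B)$ and coefficients $(\beta,0)$, $\mathrm{diag}(\gamma,I_d)$, $(\lambda,0)$ and $(\sigma,0)$.

\begin{theorem}\label{Main}
Let Assumption \ref{Ass} hold and let $\eps>0$.

\noindent{\rm(i)} If $a(\alpha)$ is positive definite for every $\alpha$, the game has an $\eps$-perfect equilibrium.

\noindent{\rm(ii)} Without any condition on $a$, the game with public randomization has an $\eps$-perfect equilibrium.

\noindent{\rm(iii)} In both cases the strategies can be taken pure if, for all $(t,x)$, $z\in\R^{N\times d}$ and $\Gamma\in\Sd^N$, the static game with payoff vector $f_t(x,\alpha)+z\,b_t(x,\alpha)+\frac12\Gamma:a(\alpha)$ has a pure Nash equilibrium.
\end{theorem}

The proof is given in Section \ref{S5}.

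\begin{remark}
Here are three cases of \eqref{Model}.

(a) \emph{Only the state is observed.} Consider \eqref{IntroX}, with $\mu$ bounded and continuous, $\sigma$ invertible with bounded inverse, and $a>0$. Take $\beta=0$ and $\lambda=\gamma^\intercal a^{-1}\sigma^{-1}\mu$. Then $S=\int\sigma^{-1}_t(X)dX_t$ is a nonanticipative function of $X$, the same for all plays, by Karandikar \cite{Ka}. So the strategies of Theorem \ref{Main} (i) are feedbacks of the path of $X$.

(b) \emph{Controlled common noise.} Case (a) contains the games
$$
dX^i_t=\mu^i_t(X,\alpha^i_t)dt+\sigma^i_t(X)\big(\gamma^1(\alpha^i_t)dW^i_t+\gamma^0(\alpha^i_t)dW^0_t\big),\qquad i=1,\dots,N,
$$
with $\gamma^1(\gamma^1)^\intercal>0$, which are $N$-player versions of the model of \cite{BT}. If $W^0$ is observed, one adds it to the state.

(c) \emph{Observed actions.} Let $A$ be finite and $dX=\mu_t(X,\alpha_t)dt+\Sigma_t(X,\alpha_t)dW$, with arbitrary bounded continuous coefficients that are Lipschitz in $X$. Take for $S$ the family of processes $\int\mathbf 1_{\{\alpha_t=\alpha\}}dt$ and $\int\mathbf 1_{\{\alpha_t=\alpha\}}dW_t$, $\alpha\in A$. Then Theorem \ref{Main} (ii) applies, with no factorization and no ellipticity.
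\end{remark}

\subsection{Weak solutions of the Nash system}

From here to the end of Section \ref{S4}, the maps $b,a,f$ are continuous functions of $\alpha$ alone, $a\ge\nu I_d$ for some $\nu>0$, and $g:\R^d\to\R^N$ is bounded and Lipschitz. For $z\in\R^{N\times d}$, $\Gamma\in\Sd^N$ and $q\in\mathbf Q$, we define the static payoff and the {\bf regret}
\begin{align*}
h(z,\Gamma,q)&:=f(q)+z\,b(q)+\tfrac12\Gamma:a(q),\\
\rho(z,\Gamma,q)&:=\max_i\max_{\alpha^i\in A^i}\big[h^i\big(z,\Gamma,(\alpha^i,q^{-i})\big)-h^i(z,\Gamma,q)\big]\ \ge0 .
\end{align*}
We fix a closed set $\mathbf Q_0\subset\mathbf Q$ which contains a zero of $\rho(z,\Gamma,\cdot)$ for each $(z,\Gamma)$. By Glicksberg's theorem \cite{Gl} one may take $\mathbf Q_0=\mathbf Q$; for Theorem \ref{Main} (iii) we take the pure profiles. Since $\rho$ is continuous and $\mathbf Q_0$ is compact, there is a Borel map $\hat q$ with values in $\mathbf Q_0$ such that $\rho(z,\Gamma,\hat q(z,\Gamma))=0$.

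Fix $L_0\ge\max|b|$. Let $\cC$ be the convex hull of $a(A)$ and
$$
\cK:=\{y\in\R^d:|y|\le L_0\}\times\cC .
$$
Let $\Theta$ be the set of vertices of a simplex of $\R^d\times\Sd$ containing $\cK$, and let $L\ge1$ bound $|f|$ and the norms of these vertices. Observe that
\begin{equation}\label{Lip}
|\rho(z,\Gamma,q)-\rho(z',\Gamma,q)|\le2L|z-z'|\qquad\text{for all }\Gamma,q .
\end{equation}

A continuous real function $w$ is a {\bf $K$-subsolution} if, whenever $\psi$ is smooth and $w-\psi$ has a local maximum at an interior point, one has at this point
$$
\partial_t\psi+\tfrac12\max_{c\in\cC}D^2\psi:c+L|D\psi|+K\ge0 .
$$
Adding a function with bounded derivatives $\partial_t,D,D^2$ only changes $K$. A point $(t,x)\in(0,T)\times\R^d$ is {\bf regular} for a function $u$ if, for some coefficients denoted $\partial_tu$, $Du$, $D^2u$,
$$
u(t+s,x+y)=u(t,x)+s\,\partial_tu+Du\,y+\tfrac12D^2u:yy^\intercal+o(|s|+|y|^2).
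$$

\begin{definition}\label{Weak}
A bounded uniformly continuous map $u:[0,T]\times\R^d\to\R^N$ with $u(T,\cdot)=g$ is a {\bf weak solution of the Nash system} if

\noindent{\rm(i)} $n\cdot u$ is an $L$-subsolution for every $n\in\R^N$ with $|n|\le1$;

\noindent{\rm(ii)} at every regular point, for every unit vector $n\in\R^N$ and every $\eta>0$, there is $(\Gamma,q)\in\Sd^N\times\mathbf Q_0$ such that $\rho(Du,\Gamma,q)\le\eta$ and
\begin{equation}\label{Half}
n\cdot\Big[\partial_tu+h(Du,\Gamma,q)+\tfrac12(D^2u-\Gamma):c\Big]\ge-\eta\qquad\text{for all }c\in\cC .
\end{equation}
\end{definition}

By (i) and Theorem \ref{W2e} (ii), almost every point is regular. A classical solution of \eqref{IntroNash} satisfies (ii) with $\Gamma=D^2u$ for every $n$. In general, $\Gamma$ describes the incentives offered to the players, and may depend on $n$. The matrix $c$ stands for the covariance that they actually produce.

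\begin{theorem}\label{Exist}
The Nash system has a weak solution.
\end{theorem}

The rest of this section proves this theorem.

\subsection{Discretized equilibria}

In the static games, payoffs are affine in the covariance, while the law of a Gaussian step is not. We therefore divide each time step into $j$ rounds. Each round produces an unbiased signal of the drift and the covariance, whose law is affine in them. The state moves only once, according to the average signal.

For $k\in\R^d\times\Sd$, let $(\mathsf p_\theta(k))_{\theta\in\Theta}$ be its barycentric coordinates. They are affine in $k$, and for $k\in\cK$ they form a probability vector with mean $k$. For a word $\omega\in\Theta^j$, let $(\bar b_\omega,\bar a_\omega)$ be the average of its letters. Let $\Pi$ be the nearest point projection of $\Sd$ onto $\cC$, and let $\chi_j$ be an even mollifier on $\R^d$ at scale $1/j$.

Fix $j\ge1$ and $\delta>0$ with $T/\delta\in\mathbb N$. We define $u^\delta$ on the grid $t_k=k\delta$, starting from $u^\delta(T,\cdot)=g$. Given $u^\delta(t+\delta,\cdot)$ and $x\in\R^d$, set $z:=D\chi_j*u^\delta(t+\delta,\cdot)(x)$. With $G$ a standard Gaussian vector, put
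$$
V(\omega):=\E\,u^\delta\big(t+\delta,\;x+\delta\bar b_\omega+(\delta\,\Pi\bar a_\omega)^{1/2}G\big),\qquad\omega\in\Theta^j .
$$
For shorter words $\omega$ we proceed by backward induction. The map $(y,c)\mapsto\sum_\theta\mathsf p_\theta(y,c)V(\omega\theta)$ is affine. We write its linear part in $c$ as $\frac\delta{2j}\Gamma_\omega:c$, and set
$$
q_\omega:=\hat q(z,\Gamma_\omega),\qquad V(\omega):=\frac\delta jf(q_\omega)+\sum_\theta\mathsf p_\theta\big(b(q_\omega),a(q_\omega)\big)V(\omega\theta).
$$
Finally $u^\delta(t,x):=V(\emptyset)$. This is a Borel function, bounded by $\|g\|_\infty+LT$. By construction, for all $c\in\cC$,
\begin{equation}\label{Round}
\sum_\theta\mathsf p_\theta\big(b(q_\omega),c\big)V(\omega\theta)-V(\omega)=\frac\delta j\Big[\tfrac12\Gamma_\omega:\big(c-a(q_\omega)\big)-f(q_\omega)\Big].
\end{equation}
Taking $c=a(q_\omega)$ in every round gives a probability $\mathsf m_{t,x}$ on $\Theta^j$ such that
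\begin{equation}\label{Chain}
\Big|u^\delta(t,x)-\sum_{\omega\in\Theta^j}\mathsf m_{t,x}(\omega)V(\omega)\Big|\le L\delta .
\end{equation}

\begin{lemma}\label{Compact}
For each $j$, along some sequence $\delta\to0$, the functions $u^\delta$ converge locally uniformly to a function $u_j$ on $[0,T]\times\R^d$. The $u_j$ are uniformly bounded, have a common modulus of continuity, and satisfy $u_j(T,\cdot)=g$.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $j$ or $\delta$. Starting from a grid point, define a process $\mathsf X$ as follows. At time $t_k$, draw $\omega$ with law $\mathsf m_{t_k,\mathsf X_{t_k}}$, and run until $t_{k+1}$ a Brownian motion with drift $\bar b_\omega$ and covariance $\Pi\bar a_\omega$. This is an It\^o process with drift bounded by $L$ and covariance in $\cC$. By \eqref{Chain}, $u^\delta(t_k,\mathsf X_{t_k})$ is a martingale up to a drift of at most $L\delta$ per step. In particular,
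\begin{equation}\label{Terminal}
|u^\delta(t,x)-g(x)|\le C\sqrt{T-t}.
\end{equation}

Let $\varphi$ be a coordinate of $u^\delta$. Fix $(t,x)$ and $r\le\frac12$ with $t+16r^2\le T$. Denote by $\osc(r)$ the oscillation of $\varphi$ over the grid points of $[t,t+r^2]\times B_r(x)$. We claim that, for some constant $p>0$,
\begin{equation}\label{Osc}
\osc(r)\le(1-p)\osc(4r)+Cr^2+o(1),
\end{equation}
where $o(1)\to0$ as $\delta\to0$ with $r$ fixed, uniformly in $(t,x)$.

Let $m$ be the infimum of $\varphi$ on the cylinder that defines $\osc(4r)$. For $t_k\in[t+2r^2,t+3r^2]$, put
$$
E_k:=\big\{y\in B_r(x):\varphi(t_k,y)\ge m+\tfrac12\osc(4r)\big\},
$$
and put $E_k:=\emptyset$ for the other $k$. Replacing $\varphi$ by $-\varphi$ if necessary, we may assume that the average of $|E_k|$ over this time interval is at least $|B_r|/2$. By Fubini's theorem, for $\sqrt\delta<r$ the compact set
$$
E_k':=\big\{y:|E_k\cap B_{\sqrt\delta}(y)|\ge2^{-d-2}|B_{\sqrt\delta}|\big\}\subset B_{2r}(x)
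$$
has measure at least $|E_k|-|B_r|/4$. So for small $\delta$, the set $E':=\bigcup_k[t_{k-2},t_{k-1}]\times E_k'$ lies in $[t+r^2,t+3r^2]\times B_{2r}(x)$ and has measure at least $r^{d+2}/C$.

Start $\mathsf X$ from a grid point $(s,y)$ of $[t,t+r^2]\times B_r(x)$. By Theorem \ref{KS}, with probability bounded below, its graph hits $E'$ before $\mathsf X$ leaves $B_{2r}(x)$. Suppose that it does so in $[t_{k-2},t_{k-1}]\times E'_k$. With conditional probability at least $\frac12$, it then stays within distance $C\sqrt\delta$ until $t_{k-1}$. The density of the next increment is at least $\delta^{-d/2}/C'$ on the ball of radius $(C+1)\sqrt\delta$. So $\mathsf X_{t_k}\in E_k$ with conditional probability bounded below.

Now stop at the first $t_k$ for which $\mathsf X_{t_k}\in E_k$, or $\mathsf X_{t_k}\notin B_{3r}(x)$, or $t_k>t+3r^2$. The first alternative has probability at least $2p$, for a constant $p>0$. The stopped position lies in $B_{4r}(x)$ unless a single step exceeds $r$, which has probability $o(1)$. Optional stopping gives
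$$
\varphi(s,y)\ge m+p\osc(4r)-Cr^2-o(1),
$$
which is \eqref{Osc}.

Iterating \eqref{Osc} bounds $\limsup_{\delta\to0}\osc(r)$ by a positive power of $r$, uniformly away from time $T$. Together with \eqref{Terminal}, this gives asymptotic equicontinuity with a modulus independent of $j$. The lemma follows by the Arzel\`a--Ascoli argument.
\end{proof}

We write $\zeta_j(t,x):=D\chi_j*u_j(t,\cdot)(x)$.

\begin{lemma}\label{Visc}
Let $|n|\le1$. Then $n\cdot u_j$ is an $L$-subsolution. Moreover, let $\psi$ be smooth and $t<T$, and suppose that the restriction of $n\cdot u_j-\psi$ to $[t,T]\times\R^d$ has a local maximum at $(t,x)$. Then for each $\eta>0$ there is $(\Gamma,q)\in\Sd^N\times\mathbf Q_0$ such that $\rho(\zeta_j(t,x),\Gamma,q)\le\eta$ and, for all $c\in\cC$,
\begin{align*}
F(\Gamma,q,c)&:=\partial_t\psi+b(q)\cdot D\psi+\tfrac12D^2\psi:c+n\cdot\big[f(q)+\tfrac12\Gamma:(a(q)-c)\big]\\
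&\ \ge-\frac{L|D^2\psi|}{\sqrt j}-\eta .
\end{align*}
The derivatives of $\psi$ are evaluated at $(t,x)$.
\end{lemma}

\begin{proof}
Without changing these derivatives, we may assume that the maximum is strict and global on $[t,T]\times\R^d$, and that $\psi$ equals a large constant outside a compact set. Choose grid points $(t_\delta,x_\delta)$ that maximize $n\cdot u^\delta-\psi$ over $[t,T]\times\R^d$ up to $\delta^2$. They converge to $(t,x)$. Consider the objects $z,V,\Gamma_\omega,q_\omega$ attached to $(t_\delta,x_\delta)$. Then $z\to\zeta_j(t,x)$. By Taylor's formula, for all $\omega\in\Theta^j$,
\begin{equation}\label{Touch}
n\cdot\big(V(\omega)-V(\emptyset)\big)\le\delta\big[\partial_t\psi+\bar b_\omega\cdot D\psi+\tfrac12D^2\psi:\Pi\bar a_\omega\big]+o(\delta).
\end{equation}
Averaging under $\mathsf m_{t_\delta,x_\delta}$ and using \eqref{Chain} proves the subsolution property.

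For each word $\omega$ of length less than $j$, let $c_\omega\in\cC$ minimize $F(\Gamma_\omega,q_\omega,\cdot)$, and let $F_\omega$ be the minimum. Build random words $\omega_0=\emptyset,\omega_1,\dots,\omega_j$ by appending to a word $\omega$ a letter with law $\mathsf p(b(q_\omega),c_\omega)$. This letter has mean $(b(q_\omega),c_\omega)$. Summing \eqref{Round} therefore gives
$$
\E\big[n\cdot(V(\omega_j)-V(\emptyset))\big]=\delta\,\E\big[\partial_t\psi+\bar b_{\omega_j}\cdot D\psi+\tfrac12D^2\psi:\bar a_{\omega_j}\big]-\frac\delta j\sum_{l<j}\E F_{\omega_l}.
$$
The matrix $\bar a_{\omega_j}$ differs from $\frac1j\sum_{l<j}c_{\omega_l}\in\cC$ by an average of $j$ martingale differences. Hence $\E|\Pi\bar a_{\omega_j}-\bar a_{\omega_j}|\le L/\sqrt j$. Comparing with \eqref{Touch}, we obtain
$$
\frac1j\sum_{l<j}\E F_{\omega_l}\ge-\frac{L|D^2\psi|}{\sqrt j}-o(1).
$$
Some $F_\omega$ satisfies the same bound. For small $\delta$ the pair $(\Gamma_\omega,q_\omega)$ has the required properties, by \eqref{Lip}.
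\end{proof}

\subsection{Existence of a weak solution}

It remains to let $j\to\infty$. The difficulty is that touching $n\cdot u_j$ controls only one component of the gradient, whereas the static game involves all of $\zeta_j$. We use the fact that there are many touching points.

\begin{proof}[Proof of Theorem \ref{Exist}]
By Lemma \ref{Compact}, a subsequence of $(u_j)$ converges locally uniformly to a bounded uniformly continuous $u$ with $u(T,\cdot)=g$. Property (i) of Definition \ref{Weak} is stable under this convergence.

Let $(t_0,x_0)$ be a regular point of $u$, and let $U$ be the corresponding polynomial. Fix a unit vector $n$ and $\eta\in(0,1]$. For small $r>0$, consider the cylinders
$$
\mathcal D:=[t_0,t_0+r^2]\times\overline{B_r(x_0)},\qquad\mathcal D^*:=(t_0-4r^2,t_0+4r^2)\times B_{2r}(x_0).
$$
If $r$ is small enough and $j\ge j(r)$, then $|u_j-U|\le\eta r^2/8$ on $\mathcal D^*$. There is also $K\ge1$, independent of $r$ and $j$, such that $n'\cdot(u_j-U)$ is a $K$-subsolution in $\mathcal D^*$ for all unit vectors $n'$.

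Apply Theorem \ref{ABP} to $n\cdot(u_j-U)$. It gives a subset of $\mathcal D$ of measure at least $c_0r^{d+2}$, with $c_0>0$ independent of $r$ and $j$. At each point $(t,x)$ of this subset, Lemma \ref{Visc} applies to a test function
\begin{equation}\label{Test}
\psi(s,y)=n\cdot U(s,y)+p\cdot(y-x)+\eta\big(s-t+|y-x|^2\big),\qquad|p|\le3\eta .
\end{equation}
Next apply Theorem \ref{W2e} (i) to each coordinate of $e_j:=u_j-U$. There is $\Lambda$, independent of $r$ and $j$, such that every $(t,x)\in\mathcal D$ outside a set of measure $c_0r^{d+2}/2$ admits $P\in\R^{N\times d}$ with
\begin{equation}\label{Flat}
|e_j(t,y)-e_j(t,x)-P(y-x)|\le\Lambda|y-x|^2\qquad\text{for }|y-x|\le r/2 .
\end{equation}

Choose a point $(t,x)$ with both properties. Taking $|y-x|=r/2$ in \eqref{Flat} gives $|P|\le C(1+\Lambda)r$. Convolving \eqref{Flat} with $D\chi_j$, for $j\ge2/r$, gives $|\zeta_j(t,x)-DU(t,x)-P|\le C\Lambda/j$. Therefore
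$$
|\zeta_j(t,x)-Du(t_0,x_0)|\le C(1+\Lambda)(r+1/j).
$$
Let $(\Gamma,q)$ be given by Lemma \ref{Visc} for the test function \eqref{Test}. By \eqref{Lip},
$$
\rho\big(Du(t_0,x_0),\Gamma,q\big)\le\eta+C(1+\Lambda)(r+1/j).
$$
The left-hand side of \eqref{Half} at $(t_0,x_0)$ differs from $F(\Gamma,q,c)$ by at most $C(\eta+r)$, since the terms containing $\Gamma$ are the same in both. It is thus at least $-C(\eta+r+j^{-1/2})$. Here $C$ depends on $U$, but not on $\eta$, $r$, $j$ or $\Gamma$. We choose $\eta$ small, then $r$ small, then $j$ large, and obtain property (ii).
\end{proof}

\section{Systems of second order backward SDEs}\label{S4}

\subsection{Approximate solutions}

Let $\cP$ be the set of laws on $\mathcal S$ under which $S$ is a semimartingale whose drift and bracket have densities with values in $\cK$. The set $\cK$ is convex and compact. Hence, if a process has such characteristics in some filtration, then the conditional law of its increments after a fixed time is almost surely the restriction of an element of $\cP$. We use a pathwise version of $\langle S\rangle$, see \cite{Ka}.

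A {\bf rule} on $[0,t]$ is a bounded process $(Z,\Gamma,q)$ with values in $\R^{N\times d}\times\Sd^N\times\mathbf Q_0$ which, on each interval $(t_k,t_{k+1}]$ of a finite grid, is a Borel function of $S_{\cdot\wedge t_k}$. To a rule we attach
$$
Y_t:=\int_0^tZ_s\,dS_s+\frac12\int_0^t\Gamma_s:d\langle S\rangle_s-\int_0^th(Z_s,\Gamma_s,q_s)\,ds,\qquad I_t:=\int_0^t\rho(Z_s,\Gamma_s,q_s)\,ds .
$$
These integrals are finite sums. The {\bf idle rule} is $(0,0,\hat q(0,0))$.

The next theorem says that \eqref{Intro2BSDE}, with $\xi=g(x+S_T)$, can be solved up to an arbitrarily small error, uniformly over $\cP$.

\begin{theorem}\label{Track}
Let $u$ be a weak solution of the Nash system. For all $x\in\R^d$ and $\eps>0$, there is a rule on $[0,T]$ such that
$$
\sup_{\PP\in\cP}\E^\PP\Big[\big|u(0,x)+Y_T-g(x+S_T)\big|+I_T\Big]\le\eps .
$$
\end{theorem}

\subsection{Tracking problem and value function}

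Let $\ell(y):=\sqrt{1+|y|^2}-1$. This function is convex and $1$-Lipschitz, and $|y|\le\ell(y)+\sqrt{2\ell(y)}$. For $(t,x,y)\in[0,T]\times\R^d\times\R^N$, define
$$
v(t,x,y):=\inf_{\text{rules on }[0,T-t]}\ \sup_{\PP\in\cP}\E^\PP\Big[\ell\big(y+Y_{T-t}-g(x+S_{T-t})\big)+I_{T-t}\Big].
$$
Theorem \ref{Track} amounts to $v(0,x,u(0,x))=0$.

\begin{lemma}\label{Value}
{\rm(i)} $v$ is Lipschitz in $(x,y)$, uniformly in $t$. Moreover, $0\le v\le C(1+|y|)$ and $v(T,x,y)=\ell(y-g(x))$.

\noindent{\rm(ii)} For $\delta\le T-t$ and every rule on $[0,\delta]$,
\begin{equation}\label{DPP}
v(t,x,y)\le\sup_{\PP\in\cP}\E^\PP\big[v(t+\delta,x+S_\delta,y+Y_\delta)+I_\delta\big].
\end{equation}
{\rm(iii)} $|v(t+\delta,x,y)-v(t,x,y)|\le C\sqrt\delta$.

\noindent{\rm(iv)} $v(t,x,\cdot)$ is convex.
\end{lemma}

\begin{proof}
(i) The cost of a rule is Lipschitz in $(x,y)$, with a constant that does not depend on the rule. The idle rule gives the upper bound.

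(ii) Divide a large ball of $\R^d\times\R^N$ into finitely many small cells. In each cell choose a point and a nearly optimal rule for $v(t+\delta,\cdot)$ at that point. After time $\delta$, apply to $S_{\delta+\cdot}-S_\delta$ the rule of the cell containing $(x+S_\delta,y+Y_\delta)$, or the idle rule if this point is outside the ball. Now condition on the path up to $\delta$. Then \eqref{DPP} follows from the uniform Lipschitz bound, since $(S_\delta,Y_\delta)$ is bounded in $L^2(\PP)$ uniformly in $\PP$.

(iii) The idle rule in \eqref{DPP} gives $v(t,\cdot)\le v(t+\delta,\cdot)+C\sqrt\delta$. Conversely, take a rule on $[0,t']$, where $t':=T-t$, and $\PP\in\cP$. Let $\PP'\in\cP$ agree with $\PP$ up to $t'-\delta$ and have characteristics $(b(q_s),a(q_s))$ afterwards. Then $Y+\int f(q_s)ds$ is a $\PP'$-martingale on $[t'-\delta,t']$. By Jensen's inequality,
$$
\E^\PP\ell\big(y+Y_{t'-\delta}-g(x+S_{t'-\delta})\big)\le\E^{\PP'}\ell\big(y+Y_{t'}-g(x+S_{t'})\big)+C\sqrt\delta .
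$$
As $I$ is nondecreasing, $v(t+\delta,\cdot)\le v(t,\cdot)+C\sqrt\delta$.

(iv) We may assume $t<T$. We use the first coordinate $S^1$ of the signal as a fair coin. Fix $e\in\R^N$ and a small $\delta$, and put $r:=\delta^{3/4}$. Take a grid of $[0,\delta]$ so fine that the largest increment of $S^1$ has $L^2(\PP)$-norm at most $\delta$ for all $\PP\in\cP$. Let $\tau$ be the first grid time at which $|S^1|\ge r$, or $\delta$ if there is none. Consider the rule given by
$$
Z_s\,dS_s=\frac er\mathbf 1_{\{s\le\tau\}}\,dS^1_s,\qquad\Gamma=0,\qquad q=\hat q(Z,0).
$$
Then $I_\delta=0$ and $Y_\delta=eS^1_\tau/r+O(\delta/r)$.

The martingale part of $S^1_\tau$ has $L^2$-norm at most $Cr$. Hence $\nu\,\E^\PP\tau\le Cr^2$, and $\PP[\tau=\delta]\le C\sqrt\delta$. Also $|\E^\PP S^1_\tau|\le L\delta=o(r)$. It follows that, uniformly in $\PP$ as $\delta\to0$, $\E^\PP|Y_\delta-e\,\mathrm{sign}(S^1_\tau)|\to0$ and $\PP[S^1_\tau>0]\to\frac12$. By (i)--(iii),
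$$
v(t,x,y)\le\tfrac12v(t,x,y+e)+\tfrac12v(t,x,y-e).
$$
Since $v$ is continuous, it is convex in $y$.
\end{proof}

\subsection{Tracking a weak solution}

We first show that a weak solution can be followed for a short time from a regular point.

\begin{lemma}\label{Local}
Let $(t,x)$ be a regular point of a weak solution $u$. Then, as $\delta\to0$,
$$
\inf_{\text{\rm rules on }[0,\delta]}\ \sup_{\PP\in\cP}\E^\PP\Big[\big|u(t,x)+Y_\delta-u(t+\delta,x+S_\delta)\big|+I_\delta\Big]=o(\delta).
$$
\end{lemma}

\begin{proof}
All derivatives of $u$ are taken at $(t,x)$. Let $R(\Gamma,q,c)$ be the vector between brackets in \eqref{Half}, and fix $\eta>0$. By compactness of the unit sphere, there is a finite family of pairs $(\Gamma,q)$, all with $\rho(Du,\Gamma,q)\le\eta$, such that for every $e\in\R^N$ one of them satisfies
\begin{equation}\label{Black}
e\cdot R(\Gamma,q,c)\le2\eta|e|\qquad\text{for all }c\in\cC .
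\end{equation}
Let $K$ bound $|R|$ over this family and $\cC$.

Take the grid $t_k:=k\delta/m$, and write $c_s:=d\langle S\rangle_s/ds$. On $(t_k,t_{k+1}]$, use the first pair of the family that satisfies \eqref{Black} for the vector
$$
e_k:=\int_0^{t_k}R(\Gamma_s,q_s,c_s)\,ds .
$$
This vector is a Borel function of the past of $S$, because $R$ is affine in $c$. On the same interval, set $Z:=Du+D^2u\,S_{t_k}\mathbf 1_{\{|S_{t_k}|\le1\}}$. This defines a rule. Almost surely under every $\PP\in\cP$,
$$
|e_{k+1}|^2\le\big(|e_k|+2\eta\delta/m\big)^2+(K\delta/m)^2 .
$$
By induction $|e_k|\le(2\eta k+K\sqrt k)\delta/m$, so that $|e_m|\le(2\eta+K/\sqrt m)\delta$.

Let $U(s,y):=s\,\partial_tu+Du\,y+\frac12D^2u:yy^\intercal$. It\^o's formula gives
$$
U(\delta,S_\delta)-Y_\delta=e_m+\int_0^\delta\big(Du+D^2u\,S_s-Z_s\big)dS_s+\int_0^\delta(Z_s-Du)\,b(q_s)\,ds .
$$
The two integrals have $L^1(\PP)$-norm at most $C\delta(m^{-1/2}+\delta^{1/2})$. By \eqref{Lip}, $\E^\PP I_\delta\le\eta\delta+C\delta^{3/2}$. Finally, the point is regular, $u$ is bounded and $\E^\PP|S_\delta|^4\le C\delta^2$, so
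$$
\sup_{\PP\in\cP}\E^\PP\big|u(t+\delta,x+S_\delta)-u(t,x)-U(\delta,S_\delta)\big|=o(\delta).
$$
The total error is at most $\big(3\eta+(K+C)m^{-1/2}\big)\delta+o(\delta)$. We conclude by taking $\eta$ small and then $m$ large.
\end{proof}

This lemma is not uniform in $(t,x)$, and it says nothing at irregular points, so these rules cannot simply be concatenated. We use it instead at a single point, found by a maximum principle.

\begin{proof}[Proof of Theorem \ref{Track}]
For $\epsilon\in(0,1]$, define on $[0,T]\times\R^d$
$$
\Psi(t,x):=\max_{(s,x')\in[0,T]\times\R^d}\Big\{v\big(s,x',u(t,x)\big)-\frac{|t-s|^2+|x-x'|^2}\epsilon\Big\}.
$$
This function is bounded and continuous, and $\Psi(t,x)\ge v(t,x,u(t,x))$. Every maximizer satisfies $|t-s|+|x-x'|\le C_1\sqrt\epsilon$, with $C_1$ independent of $\epsilon$. Let $\mathcal T:=\{(t,x):t\ge T-C_1\sqrt\epsilon\}$. By Lemma \ref{Value} (i), (iii) and the uniform continuity of $u$,
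\begin{equation}\label{Strip}
\sup_{\mathcal T}\Psi\longrightarrow0\qquad\text{as }\epsilon\to0 .
\end{equation}

\noindent{\bf 1.} We first show that $\Psi$ is a $K$-subsolution for some $K=K(\epsilon)$. Given $(t,x)$, take a maximizer $(s,x')$. By Lemma \ref{Value} (iv), $v(s,x',\cdot)$ has a subgradient $n$ at $u(t,x)$, and $|n|\le1$ because $\ell$ is $1$-Lipschitz. Up to an additive constant, the function
$$
(t'',x'')\longmapsto n\cdot u(t'',x'')-\frac{|t''-s|^2+|x''-x'|^2}\epsilon
$$
touches $\Psi$ from below at $(t,x)$. A test function touching $\Psi$ from above at this point thus touches this function from above as well. The claim follows from Definition \ref{Weak} (i).

\vspace{2mm}
\noindent{\bf 2.} For $\kappa>0$ and $\eta\in(0,1]$, put
$$
\Phi(t,x):=\Psi(t,x)-\kappa(T-t)-\eta\sqrt{1+|x|^2}.
$$
This function attains its maximum. We show that if $\eta/\kappa$ is small enough, every maximum point lies in $\mathcal T$.

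Suppose that $(t_0,x_0)\notin\mathcal T$ is a maximum point. By Step 1, Theorem \ref{ABP} applies to $\Phi$ on a small cylinder $[t_0,t_0+r^2]\times\overline{B_r(x_0)}$ disjoint from $\mathcal T$. The contact set has positive measure, so it contains a regular point $(t,x)$ of $u$. At this point there is $p$, with $|p|\le4\eta$, such that for small $\delta\ge0$ and $|y|$,
$$
\Psi(t+\delta,x+y)\le\Psi(t,x)-\kappa\delta+p\cdot y+\eta\big(\delta+2|y|^2\big).
$$
Since $\Psi$ is bounded, it follows that
\begin{equation}\label{Down}
\sup_{\PP\in\cP}\E^\PP\,\Psi(t+\delta,x+S_\delta)\le\Psi(t,x)-(\kappa-C_2\eta)\delta+o(\delta),
\end{equation}
where $C_2$ depends only on $d$ and $L$.

On the other hand, let $(s,x')$ be a maximizer for $\Psi(t,x)$. Then $s<T$, because $(t,x)\notin\mathcal T$. Use the rules of Lemma \ref{Local} in \eqref{DPP}, at the point $(s,x',u(t,x))$. As $v$ is Lipschitz in $y$, we get
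$$
v\big(s,x',u(t,x)\big)\le\sup_{\PP\in\cP}\E^\PP\,v\big(s+\delta,x'+S_\delta,u(t+\delta,x+S_\delta)\big)+o(\delta).
$$
The penalty in the definition of $\Psi$ is unchanged when both points are shifted by $(\delta,S_\delta)$. Subtracting it yields
$$
\Psi(t,x)\le\sup_{\PP\in\cP}\E^\PP\,\Psi(t+\delta,x+S_\delta)+o(\delta).
$$
This contradicts \eqref{Down} when $C_2\eta<\kappa$.

\vspace{2mm}
\noindent{\bf 3.} By Step 2, for $C_2\eta<\kappa$,
$$
v(0,x,u(0,x))\le\Psi(0,x)\le\sup_{\mathcal T}\Psi+\kappa T+\eta\sqrt{1+|x|^2}.
$$
Let $\eta\to0$, then $\kappa\to0$, then $\epsilon\to0$. By \eqref{Strip}, $v(0,x,u(0,x))=0$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S5}

We return to the game of Section \ref{S2}, and fix $\eps\in(0,1]$. Let $m$ be a large integer and $s_k:=kT/m$. In case (i), put $\tilde S:=S$ and $\tilde a:=a$. In case (ii), put $\tilde S:=S+B/m$ and $\tilde a:=a+I_d/m^2$. In both cases $\tilde a$ is uniformly positive definite, and the bracket of $\tilde S$ under a play is $\int\tilde a(Q_t)dt$. Replacing $a$ by $\tilde a$ does not change the equilibria of the static games. We take for $\mathbf Q_0$ the set of pure profiles under the condition of (iii), and $\mathbf Q_0=\mathbf Q$ otherwise.

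\vspace{2mm}
\noindent{\bf 1.} \emph{Freezing the coefficients.}
Divide $[-m,m)^d$ into half-open cubes of side $m^{-2}$. Let $[y]$ be the center of the cube containing $y$, and $[y]:=0$ if there is none. Let $\mathsf F$ be the finite range of this map, and
$$
\mathbf e_k:=\big([\tilde S_{s_1}-\tilde S_{s_0}],\dots,[\tilde S_{s_k}-\tilde S_{s_{k-1}}]\big)\in\mathsf F^k .
$$
Let $\hat X$ be the piecewise linear path with $\hat X_0=x_0$ and
$$
\hat X_{s_{k+1}}=\hat X_{s_k}+\sigma_{s_k}(\hat X)\,[\tilde S_{s_{k+1}}-\tilde S_{s_k}].
$$
For $t\in(s_k,s_{k+1}]$, set $\hat\lambda_t(\alpha):=\lambda_{s_k}(\hat X,\alpha)$, $\hat f_t(\alpha):=f_{s_k}(\hat X,\alpha)$ and $\hat b_t:=\beta+\gamma\hat\lambda_t$. These depend on the past only through $\mathbf e_k$. Likewise, $\hat\xi:=\xi(\hat X)$ is a function of $\mathbf e_m$.

We have $\sup_\PP\E^\PP\sup_t|\hat X_t-X_t|^2\to0$ as $m\to\infty$, the supremum being over all plays. This is the usual estimate for the Euler scheme, by Doob's inequality and Gronwall's lemma. Indeed, the rounding errors and the term $B/m$ contribute $O(1/m)$ in $L^2$. Moreover, the laws of $X$ under all plays form a tight family and $\sigma$ is bounded and continuous, so $\sum_k\E^\PP\int_{s_k}^{s_{k+1}}|\sigma_t(X)-\sigma_{s_k}(X)|^2dt\to0$ uniformly in $\PP$.

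Using tightness and continuity once more, we fix $m$ so that, for every play,
\begin{equation}\label{Freeze}
\E^\PP\Big[|\hat\xi-\xi(X)|+\int_0^T\Big(\max_\alpha|\hat f_t(\alpha)-f_t(X,\alpha)|+\max_\alpha|\hat\lambda_t(\alpha)-\lambda_t(X,\alpha)|^2\Big)dt\Big]\le\eps^2 .
\end{equation}
To a play $\PP$ we associate the measure $\hat\PP$ of Remark \ref{Girsanov}. Under $\hat\PP$, the characteristics of $\tilde S$ are $(\hat b_t(Q_t),\tilde a(Q_t))$. By \eqref{Pinsker} and \eqref{Freeze},
\begin{equation}\label{Jhat}
\big|J(\PP)-\hat J(\PP)\big|\le C_0\eps,\qquad\text{where}\quad\hat J(\PP):=\E^{\hat\PP}\Big[\hat\xi+\int_0^T\hat f_t(Q_t)\,dt\Big].
\end{equation}
The constant $C_0$ depends only on $T$ and on the bounds on $\xi$ and $f$.

\vspace{2mm}
\noindent{\bf 2.} \emph{Backward induction.}
For $k<m$, each $\mathbf e\in\mathsf F^k$ determines constant coefficients $(\hat b,\tilde a,\hat f)$ on an interval of length $T/m$. We apply the previous sections to them with $L_0:=\sup|b|$, so that $\cP$ does not depend on $\mathbf e$.

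We now define vectors $y(\mathbf e)\in\R^N$. For $\mathbf e\in\mathsf F^m$, let $y(\mathbf e)$ be the value of $\hat\xi$. Let $\mathbf e\in\mathsf F^k$, and suppose that $y$ is defined on $\mathsf F^{k+1}$. The function $g_{\mathbf e}(x):=y(\mathbf e,[x])$ is bounded, and locally constant outside finitely many coordinate hyperplanes. By Lemma \ref{Slab}, it has a mollification $g$ such that
$$
\sup_{\PP\in\cP}\E^\PP|g-g_{\mathbf e}|(S_{T/m})\le\frac\eps{2m}.
$$
By Theorems \ref{Exist} and \ref{Track}, applied to $g$, there are a vector $y(\mathbf e)$ and a rule such that
\begin{equation}\label{Stage}
\sup_{\PP\in\cP}\E^\PP\Big[\big|y(\mathbf e)+Y_{T/m}-y(\mathbf e,[S_{T/m}])\big|+I_{T/m}\Big]\le\frac\eps m .
\end{equation}

On $(s_k,s_{k+1}]$, apply the rule attached to $\mathbf e_k$ to the path $\tilde S_{s_k+\cdot}-\tilde S_{s_k}$. There are finitely many rules, so this gives a bounded process $(Z,\Gamma,\pi)$, and $\pi$ is a profile of strategies with values in $\mathbf Q_0$. Let $\hat h_t$ and $\hat\rho_t$ be the static payoff and the regret for the coefficients $(\hat b_t,\tilde a,\hat f_t)$, and set
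$$
\bar Y:=y(\emptyset)+\int_0^TZ_t\,d\tilde S_t+\frac12\int_0^T\Gamma_t:d\langle\tilde S\rangle_t-\int_0^T\hat h_t(Z_t,\Gamma_t,\pi_t)\,dt .
$$
The difference $\bar Y-\hat\xi$ is the sum of the $m$ errors that appear in \eqref{Stage}. Conditioning at the times $s_k$, we get for every play $\PP$
\begin{equation}\label{Total}
\E^{\hat\PP}\Big[|\bar Y-\hat\xi|+\int_0^T\hat\rho_t(Z_t,\Gamma_t,\pi_t)\,dt\Big]\le\eps .
\end{equation}

\vspace{2mm}
\noindent{\bf 3.} \emph{Verification.}
Put $H_t:=\hat h_t(Z_t,\Gamma_t,Q_t)-\hat h_t(Z_t,\Gamma_t,\pi_t)$. Since $Z$ is bounded, every play satisfies
\begin{equation}\label{Identity}
\E^{\hat\PP}\Big[\bar Y+\int_0^T\hat f_t(Q_t)\,dt\Big]=y(\emptyset)+\E^{\hat\PP}\int_0^TH_t\,dt .
\end{equation}
Let $i,\tau,\PP,\PP'$ be as in Definition \ref{Perfect}. The Girsanov density stopped at $\tau$ is determined by the restriction of the play to $\cF_\tau$, so $\hat\PP=\hat\PP'$ on $\cF_\tau$. The number
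$$
\mathsf y:=y^i(\emptyset)+\E^{\hat\PP}\int_0^\tau H^i_t\,dt
$$
is therefore the same for both plays. After $\tau$, we have $H=0$ under $\hat\PP$. Under $\hat\PP'$ only player $i$ deviates, so $H^i_t\le\hat\rho_t(Z_t,\Gamma_t,\pi_t)$. By \eqref{Total} and \eqref{Identity},
$$
\hat J^i(\PP)\ge\mathsf y-\eps\qquad\text{and}\qquad\hat J^i(\PP')\le\mathsf y+\eps .
$$
By \eqref{Jhat}, $\pi$ is a $2(1+C_0)\eps$-perfect equilibrium. It is pure under the condition of (iii). Since $\eps$ is arbitrary, the theorem follows. \qed

\appendix

\section{Basic results concerning parabolic inequalities}

We keep the notation of Section \ref{S3}. The matrices of $\cC$ lie between $\nu I_d$ and $LI_d$, and constants may depend on $d$, $\nu$ and $L$. For $r\le1$, we write
$$
\mathcal D:=[t_0,t_0+r^2]\times\overline{B_r(x_0)},\qquad\mathcal D^*:=(t_0-4r^2,t_0+4r^2)\times B_{2r}(x_0).
$$
The first result is the hitting estimate of Krylov \& Safonov \cite{KS}.

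\begin{theorem}\label{KS}
For every $\mu>0$ there is $p>0$ with the following property. Let $(\mathsf X_t)_{t\ge t_0}$ be an It\^o process with drift bounded by $L$, covariance in $\cC$, and $|\mathsf X_{t_0}-x_0|\le r/2$. If $E\subset\mathcal D$ is closed and $|E|\ge\mu r^{d+2}$, then $(t,\mathsf X_t)$ hits $E$ before $\mathsf X$ leaves $B_r(x_0)$ with probability at least $p$.
\end{theorem}

The second is the Aleksandrov--Bakelman--Pucci--Krylov--Tso estimate of the contact set, for viscosity subsolutions. See Wang \cite{Wa}, and Crandall, Fok, Kocan \& \'Swi\k{e}ch \cite{CFKS} for equations with a first order term. Our time variable is reversed with respect to these papers.

\begin{theorem}\label{ABP}
For all $K\ge0$ and $\eta\in(0,1]$ there is $c_0>0$, independent of $r$, with the following property. Let $w$ be continuous on $\mathcal D$ and a $K$-subsolution in its interior, with $w\le w(t_0,x_0)+\eta r^2/4$. Then there is a set of interior points $(t,x)$, of measure at least $c_0r^{d+2}$, each of which admits $p$ with $|p|\le3\eta$ and
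$$
w(s,y)\le w(t,x)+p\cdot(y-x)+\eta\big(s-t+|y-x|^2\big)\qquad\text{for }(s,y)\in\mathcal D,\ s\ge t .
$$
\end{theorem}

This form follows by applying the usual estimate to
$$
w(s,y)-w(t_0,x_0)-\eta\big(s-t_0+|y-x_0|^2\big)+\eta r^2/2 .
$$
This function is negative on the lateral and terminal boundary of $\mathcal D$, and its maximum lies between $\eta r^2/2$ and $\eta r^2$. The estimate bounds from below the measure of the set of its upper contact points with slope at most $\eta r$.

The third result consists of the parabolic $W^{2,\epsilon}$ estimate \cite{Wa,Da} and the almost everywhere twice differentiability of solutions of the extremal inequalities \cite{Wa,CKS}. In references that have no first order term, one reduces to their setting by considering $e^{x_{d+1}}w(t,x)$, which satisfies extremal inequalities without such a term in dimension $d+1$.

\begin{theorem}\label{W2e}
Let $w$ and $-w$ be $K$-subsolutions in $\mathcal D^*$.

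\noindent{\rm(i)} Suppose that $|w|\le Kr^2$. For every $\mu>0$ there is $\Lambda=\Lambda(\mu,K)$ such that every $(t,x)\in\mathcal D$, outside a set of measure at most $\mu r^{d+2}$, admits $p\in\R^d$ with
$$
|w(t,y)-w(t,x)-p\cdot(y-x)|\le\Lambda|y-x|^2\qquad\text{for }|y-x|\le r/2 .
$$
{\rm(ii)} Almost every point of $\mathcal D^*$ is regular for $w$.
\end{theorem}

We end with an elementary estimate used in Section \ref{S5}.

\begin{lemma}\label{Slab}
For $t>0$ there is $C$ such that $\PP[|S^l_t-y|\le r]\le Cr^{\nu/(2L)}$ for all $\PP\in\cP$, $y\in\R$, $r>0$ and every coordinate $l$.
\end{lemma}

\begin{proof}
Put $\vartheta:=t-s+r^2$ and $\varphi(s,x):=\vartheta^{-\nu/(4L)}\exp\big(-(x-y)^2/(4L\vartheta)\big)$. For $\nu\le c\le L$, direct differentiation gives
$$
\frac{\partial_s\varphi+\frac c2\partial_{xx}\varphi+L|\partial_x\varphi|}\varphi\le-\frac{(x-y)^2}{8L\vartheta^2}+\frac{|x-y|}{2\vartheta}\le\frac L2 .
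$$
Hence $\E^\PP\varphi(t,S^l_t)\le e^{Lt/2}t^{-\nu/(4L)}$. On the event $\{|S^l_t-y|\le r\}$ we have $\varphi(t,S^l_t)\ge e^{-1/(4L)}r^{-\nu/(2L)}$, and the result follows.
\end{proof}

\end{document}
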